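\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Isolated elements of simple modular Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{stmt}[1]{\par\smallskip\noindent{\bf #1.}\itshape\ }{\par\smallskip}
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nn}{\underline{n}}
\newcommand{\un}{\underline{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
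\renewcommand{\d}{\partial}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\begin{abstract}
An element of a Lie algebra is \emph{isolated} if it belongs to no generating pair. Bois proved that the simple graded Lie algebras of Cartan type $S$, $H$ and $K$ have non-zero isolated elements. We determine all isolated elements of these algebras, and of every other finite-dimensional simple Lie algebra over an algebraically closed field of characteristic $p>3$. The proofs rest on a study of the subalgebras containing a generic element.
\end{abstract}

\maketitle

\section*{Introduction}

Every non-trivial element of a finite simple group lies in a generating pair \cite{GK}, and the same holds in a complex simple Lie algebra \cite{Io}. This is known as one-and-a-half generation. For a Lie algebra $L$, let $\cI(L)$ be the set of \emph{isolated} elements, that is, of those $X$ such that the generated subalgebra $\langle X,y\rangle$ is proper for all $y\in L$.

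In characteristic $p>3$, Bois \cite{B1} showed that all simple Lie algebras are $2$-generated, that $\cI(L)=0$ for the classical ones, and that $\cI(W(m,\nn))=0$ exactly when $m=1$. In \cite{B2} he proved that $\cI(L)\neq0$ for the graded algebras of types $S$, $H$ and $K$; his argument shows that the last non-zero term of the standard filtration consists of isolated elements. For recent work in other settings, see \cite{CKS} (finite fields) and \cite{BP} (polynomial vector fields). Here we find the whole set $\cI(L)$.

Let $\gm$ be the maximal ideal of the divided power algebra $\cO=\cO(m,\nn)$, and put $W=W(m,\nn)$ and $N=|\nn|$. The answer involves two objects.
\begin{itemize}
\item For $X\in W$, let $\rho(X)$ be the dimension of the subspace of $\cO/\FF$ spanned by $\div X$ and the values $\theta(X)$ of all closed $1$-forms $\theta$.
\item For $m\in\{2r,2r+1\}$ and $1\le k\le r$, let $\ga_k$ be the intersection of the ideals $(u_1,\dots,u_k)$, taken over all $u_1,\dots,u_k\in\gm$ whose linear parts in $x_1,\dots,x_{2r}$ span a $k$-dimensional isotropic subspace for the standard symplectic form.
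\end{itemize}

\begin{stmt}{Theorem A}
\begin{enumerate}
\item Let $m\ge3$. An element $X\in S(m,\nn)^{(1)}$ is isolated if and only if $X\in\gm^{(N-1)(p-1)}W$ or $\rho(X)\le m$.
\item For $L=H(2r,\nn)^{(2)}$ we have $\cI(L)=L\cap D_H(\ga_r)$.
\item For $L=K(2r+1,\nn)^{(1)}$ we have $\cI(L)=L\cap D_K(\ga_r)$.
\end{enumerate}
Moreover $\gm^{d+1}\subseteq\ga_r\subseteq\gm^d$ for $d=(N-r)(p-1)$, and $\ga_r=\gm^{d+1}$ if and only if $r=1$.
\end{stmt}

For instance, the isolated elements of $L=H(2,\un)^{(2)}$ form the subspace $L_{\ge p-2}$, whose dimension is about half that of $L$. The next theorem covers all remaining non-classical simple Lie algebras. Its terminology is recalled in \ref{list}.

\begin{stmt}{Theorem B}
\begin{enumerate}
\item An element $X\in W(m,\nn)$ is isolated if and only if $\rho(X)\le m$.
\item Let $L$ be given by a non-exact volume form of the first kind, $m\ge3$. Then $X\in L$ is isolated if and only if $X\in\gm^{(N-1)(p-1)}W$ or $\rho(X)<m$.
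\item Let $L$ be given by a volume form of the second kind, $m\ge2$. Then $X\in L$ is isolated if and only if $\rho(X)<m$.
\item Let $L$ be given by a Hamiltonian form in $2r$ variables, not covered by (3). Let $P$ be its Lie algebra of generating functions, and $p^k$ the least dimension of the centraliser of an element of $P$. Then $1\le k\le r$ and $\cI(L)=L\cap D_{\ga_kP}$. For $k<r$ one has $\ga_k=\gm^{(N-k)(p-1)+1}$.
\item A Melikian algebra has no non-zero isolated element.
\end{enumerate}
\end{stmt}

As in \cite{B1}, we split an element into weight components for a well-chosen partner. As in \cite{B2}, constants of derivations provide obstructions. Generic elements and tori of Cartan type algebras have been studied in \cite{Pr,BFS}. For the restricted algebras, the toral ranks and Cartan subalgebras which appear below go back to Demushkin; see \cite[Section 7.5]{St} and \cite{Ch}. The inequality $\ga_r\ne\gm^{d+1}$ reflects the reducibility of the middle truncated symmetric power for the symplectic group, found in \cite{SZ}. We prove directly what we need on these matters.

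Section \ref{s1} sets up the generic element and the ideal generated by its constants. Section \ref{s2} treats the families one after the other. The ground field $\FF$ is algebraically closed of characteristic $p>3$, and all Lie algebras are finite-dimensional.

\section{Preliminaries}\label{s1}

\subsection{Lie algebras of Cartan type}

\subsubsection{}\label{order}
We follow the notation of \cite{B2,St}. The algebra $\cO$ has the basis $x^{(a)}$, $0\le a\le\tau$, where $\tau_i=p^{n_i}-1$. It is a truncated polynomial ring in the $N$ generators $x_i^{(p^j)}$. The \emph{order} of $f\ne0$ is the largest $i$ with $f\in\gm^i$; for $\nn\ne\un$ it must be distinguished from the standard degree. If $f$ has order $i$ and $i+j\le N(p-1)$, then $\gm^jf$ contains an element of order $i+j$.

We write $f(0)$ for the constant term of $f$. For a derivation $D$, let $D(0)\in(\gm/\gm^2)^*$ be the map $f\mapsto D(f)(0)$. A subalgebra $L\subseteq W$ is \emph{transitive} if $L(0)=W(0)$. Let $\Omega$ be the complex of differential forms in $dx_1,\dots,dx_m$ over $\cO$. The space $Z^1$ of closed $1$-forms is spanned by $d\cO$ and the $x_i^{(\tau_i)}dx_i$, and has dimension $p^N-1+m$.

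\subsubsection{}\label{list}
We use the classification theorem and the normal forms of differential forms; see \cite{PS}, \cite[Chapter 6]{St} and \cite{Sk}. A simple Lie algebra which is neither classical nor Melikian is isomorphic to one of the transitive algebras $L\subseteq W$ below. The form $\omega$ lies in $u\Omega$, where $u=\exp(\sum c_ix_i^{(p^{n_i})})$ belongs to the completed divided power algebra. It is of the \emph{first kind} if $u=1$, and of the \emph{second kind} otherwise.
\begin{itemize}
\item[(W)] $L=W$.
\item[(S1)] $m\ge3$, $\omega$ is a volume form of the first kind, and $L=\{D\mid \iota_D\omega\in d\Omega^{m-2}\}$. The form $\omega_S=dx_1\wedge\dots\wedge dx_m$ gives $S(m,\nn)^{(1)}$.
\item[(S2)] $m\ge2$, and $L$ is the annihilator of $\omega=\exp(x_1^{(p^{n_1})})\,\omega_S$.
\item[(H)] $m=2r$, and $\omega$ is a closed $2$-form with constant term $\omega_H=\sum_{i\le r}dx_i\wedge dx_{i+r}$. If $\omega$ is of the second kind we assume $m\ge4$, since $m=2$ falls under (S2). Put $P=u\cO$. For $a,b\in P$, define $D_a\in W$ by $\iota_{D_a}\omega=-da$, and let $[a,b]=D_a(b)$. For $\omega=\omega_H$ we have $D_a=D_H(a)$.
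\item[(K)] $m=2r+1$, $P=\cO$, and $[a,b]=D_a(b)-2b\,\d_m(a)$, where
\[
D_a=D_K(a)=D_H(a)+\d_m(a)\sum_{j\le2r}x_j\d_j+\Big(2a-\sum_{j\le2r}x_j\d_j(a)\Big)\d_m .
\]
\end{itemize}
Here $D_H(a)=\sum_{i\le r}(\d_i(a)\d_{i+r}-\d_{i+r}(a)\d_i)$. In cases (H) and (K), the map $a\mapsto D_a$ is a Lie homomorphism and $L=D_{[P,P]}$.

\subsubsection{}\label{jacobi}
In cases (H) and (K) we have $[a,fb]=D_a(f)b+f[a,b]$ for $f\in\cO$. Choose a generator $b$ of the $\cO$-module $P$, and set $E=D_b$ and $\{f,g\}=D_{fb}(g)-fE(g)$. Then
\begin{equation}\label{jac}
[fb,gb]=\big(\{f,g\}+fE(g)-gE(f)\big)b,
\end{equation}
so $\{\,,\}$ is an alternating biderivation. Up to a non-zero factor, the form $\{f,g\}(0)$ on $\gm/\gm^2$ equals $D_H(f)(g)(0)$. It has rank $2r$.

\subsection{The generic element}

\subsubsection{}
Let $\g$ be a Lie algebra acting on $\cO$ through a transitive subalgebra of $W$. Let $\KK$ be a separable closure of the field of rational functions on $\g$. Let $Y=\sum b_i\otimes b_i^*\in\g_\KK$ be the generic element, where $(b_i)$ is a basis of $\g$. It lies in every non-empty open subset defined over $\FF$.

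For $D\in\g$, let $\delta_D$ be the derivation of $\KK$ with $(1\otimes\delta_D)Y=-[D,Y]$. For any $\g$-module $Q$, the operator
\[
\hat D=D\otimes1+1\otimes\delta_D
\]
on $Q_\KK$ commutes with $Y$ and restricts to $D$ on $Q$. It satisfies the Leibniz rule for all $\g$-equivariant multilinear maps. A subspace is called \emph{invariant} if it is stable under all $\hat D$.

Fix a large integer $e$. On each module we shall use, $Y^{p^e}$ is diagonalisable with eigenvalues in $\KK^p$, and these are killed by the $\delta_D$. Hence its eigenspaces $Q_\alpha\subseteq Q_\KK$, which we call \emph{weight spaces}, are invariant. Let $G$ be the set of weights of $\cO$, and $A=\cO_0$.

\subsubsection{}\label{generic}
\begin{stmt}{Proposition}
\begin{enumerate}
\item An invariant proper ideal of $\cO_\KK$ is zero.
\item $G$ is an additive group, say of order $p^{N-k}$. There are $z^\alpha\in\cO_\alpha$ with $z^\alpha(0)=1$, $z^\alpha z^\beta=z^{\alpha+\beta}$ and $\cO_\alpha=Az^\alpha$. The algebra $A$ is a truncated polynomial ring in $k$ generators $I_1,\dots,I_k$.
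\item Every element of the weight space $\g_0$ acts nilpotently on $A$.
\end{enumerate}
\end{stmt}
\pf (1) Suppose the lowest homogeneous term of $f$ has standard degree $j>0$. By transitivity, some $\hat Df$ has lowest term of degree $j-1$. So a non-zero invariant ideal contains a unit.

(2) By (1), each $\cO_\alpha$ contains a unit, so $G$ is a group. Choose units with constant term $1$ for a basis of $G$. Their $p$-th powers are $1$, and their products are the $z^\alpha$. Thus $\cO_\KK=A\otimes\KK[G]$. Comparing cotangent spaces, we see that $A$ has $k$ generators with zero $p$-th power; and $\dim A=p^k$.

(3) Let $D\in\g_0$. For almost all $c\in\KK$, the element $Y+cD$ is invertible on every $\cO_\alpha$ with $\alpha\ne0$. Its nilspace is at least as large as that of the generic element, so it is nilpotent on $A$. Hence so is $D$. \qed

\subsubsection{}\label{notation}
Let $\gm_A$ be the maximal ideal of $A$, and put
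\[
J=\gm_A\cO_\KK,\qquad U=\gm_A/\gm_A^2,\qquad d=(N-k)(p-1),\qquad \theta_\alpha=dz^\alpha/z^\alpha .
\]
Then $\cO_\KK/J\simeq\KK[G]$, so $\gm^{d+1}\subseteq J$. If $D\in\g$ and $D(0)=0$, then $\hat D$ preserves $\gm_A$ and $J$. The forms $dI_i$ and $\theta_\alpha$ are closed, have weight $0$, and generate $\Omega^1_\KK$.

We regard $t\in\Hom(G,\FF_p)$ as the derivation acting on $\cO_\alpha$ by $t(\alpha)$. It commutes with all $\hat D$. The $\KK$-span $T$ of these derivations is also the span of the $Y^{p^j}$, $j\ge e$. It has dimension $N-k$, and $t\mapsto t(0)$ is injective on it.

Two standard remarks will be used freely. First, generation is an open condition. So $X\in L$ is non-isolated as soon as $\langle X,y\rangle=L_\KK$ for some $y\in L_\KK$, and if $\g=L$ this happens if and only if $y=Y$ works. Second, the weight spaces of non-zero weight generate an ideal. So they generate $L_\KK$ in all the cases considered below.

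\subsection{Constants of the generic element}

\subsubsection{}\label{comm}
In cases (H) and (K) we always take $\g=P$. We apply \ref{jacobi} with $b=Y$, and identify $P_\KK$ with $\cO_\KK$ by $fY\leftrightarrow f$. Since the operators $\hat D$ kill $Y$, this identification, $E$ and $\{\,,\}$ are compatible with them and with weights.

\begin{stmt}{Lemma}
We have $\{A,A\}=0$ and $E(A)=0$.
\end{stmt}
\pf Let $f,g\in\gm_A$. The derivation $D_{fgY}$ preserves $\gm_A$ and maps $f$ to $\{g,f\}(0)f$ modulo $\gm_A^2$. By \ref{generic}(3), $\{f,g\}(0)=0$. Therefore $D_{fY}$ preserves $\gm_A$. It maps $f$ to $fE(f)$, so $E(f)(0)=0$ as well. Now $\{A,A\}+E(A)$ generates an invariant proper ideal. \qed

\subsubsection{}\label{full}
\begin{stmt}{Lemma}
Let $\g=P$ in cases (H), (K), or $\g=L$ in case (S1). If $Y$ kills $A$, then $dI_1(0),\dots,dI_k(0)$ are linearly independent.
\end{stmt}
\pf Call a derivation $y$ \emph{full} if $W(0)$ and the $y^{p^j}(0)$, $j\ge0$, span $(\gm/\gm^2)^*$. If $Y$ is full and kills $A$, then any $f\in\gm_A$ with $df(0)=0$ lies in $\gm_\KK^2$, as required. Fullness is an open condition, so we need only one full element in the image of $\g$.

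First let $m=2$ and $\omega=\omega_H$. Put $q=p^{n_1-1}$ and $y=D_H(x_1^{(q)}-x_2)=\d_1+x_1^{(q-1)}\d_2$. Jacobson's formula gives $y^{p^j}=\d_1^{p^j}+x_1^{(q-p^j)}\d_2$ for $p^j\le q$, and $y^{qp^j}=\d_2^{p^j}$ for $j\ge1$. So $y$ is full, and hence so is $Y$. By \ref{comm}, all $Y^{p^j}(0)$ vanish on $U$, that is, lie in $T(0)$. Thus $Y^{p^e}$ is full, and $D_H(h)$ has a full semisimple part for general $h$.

In $2r$ variables, choose such an $h_i$ in each pair $x_i,x_{i+r}$ and let $h=\sum c_ih_i$. For general $c_i$ the groups of eigenvalues of the summands are independent. The semisimple part of $D_H(h)$ then generates the sum of the $r$ tori, and is full.

For $m=2r+1$, let $y=D_K(h)$ in type $K$ and $y=D_H(h)$ in type $S$. It commutes with $\d_m$, and acts as $D_H(h)$ on the first $2r$ variables. Let $y=y_s+y_n$ be its Jordan decomposition. For $c\ne0$, the restricted algebra generated by $\d_m+cy$ contains $y_s$ and $\d_m+cy_n$. The iterated $p$-th powers of these two derivations span $(\gm/\gm^2)^*$ modulo $W(0)$ when $c=0$, hence for general $c$. This settles the graded algebras.

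For a non-graded form, the conjugates of the image of $\g$ under the grading torus tend to its associated graded algebra. The latter contains $D_H(\cO)$, respectively $S(m,\nn)^{(1)}$. The set of full elements is open and stable under the torus, so it meets the image of $\g$. \qed

\subsection{Truncated polynomial rings}

\subsubsection{}\label{ideal}
Let $B=\bigoplus B_j$ be the graded ring of $\cO$ for the powers of $\gm$. Suppose that $B_1$ carries an alternating form $\{\,,\}$ of rank $2r$, with radical $C$. For $v,w\in B_1$, let $\Delta_{v,w}$ be the derivation $v\{w,\cdot\}+w\{v,\cdot\}$ of $B$. Call a $k$-dimensional subspace \emph{regular} if it is isotropic and meets $C$ trivially. As in the introduction, $\ga_k$ is the intersection of the ideals $(u_1,\dots,u_k)$ whose generators span a regular subspace modulo $\gm^2$.

\begin{stmt}{Proposition}
Assume that $k\ge1$, that $U$ is regular, and that each $\Delta_{v,w}$ is induced by some $D\in\g$ with $D(0)=0$. Then $J\cap\cO=\ga_k$ and $\gm^{d+1}\subseteq\ga_k\subseteq\gm^d$. Moreover $\ga_k\ne\gm^{d+1}$ if and only if $k=r\ge2$.
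\end{stmt}
\pf Let $\gb=J\cap\cO$. By \ref{notation}, $\gc=(\gr\gb)_\KK$ is a graded ideal of $B_\KK$ which lies in $UB_\KK$ and is stable under all $\Delta_{v,w}$. Choose a basis of $C$, and let $\pi$ be the product of the $(p-1)$-th powers of its elements. Complete it by a symplectic family $v_1,w_1,\dots,v_r,w_r$ such that $w_1,\dots,w_k$ span $U$. Up to sign, the $\Delta_{v,w}$ include
\begin{itemize}
\item[(a)] $c\,\d_{v_i}$ and $c\,\d_{w_i}$, for $c\in C$;
\item[(b)] $v_i\d_{w_j}+v_j\d_{w_i}$, for all $i,j$;
\item[(c)] $v_i\d_{v_j}-w_j\d_{w_i}$, for $i\le k<j$.
\end{itemize}
These are strictly triangular for the ordering $C,v_1,\dots,v_r,w_r,\dots,w_1$. So if $\gc$ is non-zero in degree $d-1$ or $d$, it contains an element $g\ne0$ of that degree killed by all of them. Since $d-1>(N-2r)(p-1)$, every monomial of $g$ involves some $v_i$ or $w_i$. By (a), $g=\pi g_1(v,w)$.

By (b) with $i=j$, a monomial of $g_1$ involving $w_i$ is divisible by $v_i^{p-1}$. A monomial $\mu$ of $g_1$ is therefore determined by its degrees $s_i$ in the pairs $(v_i,w_i)$. Suppose that $s_i<p-1<s_j$. The term $v_i\d_{w_j}\mu$ can only cancel against $v_j\d_{w_i}\mu'$, where $\mu'$ has degrees $s_i+2>p-1>s_j-2$ in these two pairs. Thus $(s_i,s_j)=(p-2,p)$, and exchanging $s_i$ with $s_j$ changes the sign of the coefficient. If a third degree $s_l$ differed from $p-1$, we would get three non-zero coefficients which are pairwise opposite. So such a $\mu$ forces $\deg g_1=r(p-1)$, which means that $k=r\ge2$ and $\deg g=d$.

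Outside this case, each monomial has all $s_i\le p-1$ or all $s_i\ge p-1$. If $k=r$, then $\deg g_1\le r(p-1)$, so $g_1$ is a polynomial in the $v_i$. If $k<r$, then $g_1=(v_1\cdots v_r)^{p-1}g_2(w)$ with $\deg g_2\le(r-k)(p-1)$. By (c), a monomial of $g_2$ involving some $w_i$ with $i\le k$ would also be divisible by $(w_{k+1}\cdots w_r)^{p-1}$, which its degree forbids. In both cases $g\notin UB_\KK$, a contradiction. Hence $\gb\subseteq\gm^d$, and $\gb=\gm^{d+1}$ unless $k=r\ge2$.

The transvection $w\mapsto w+\{v,w\}v$ acts on $B_\KK$ as the truncated exponential of $\frac12\Delta_{v,v}$, so it preserves $\gc$. The transvections generate the symplectic group of a complement of $C$, together with all shears into $C$, and this group is transitive on regular subspaces. Each ideal $(u_1,\dots,u_k)$ contains $\gm^{d+1}$, so $\gb\subseteq\ga_k$. Conversely, $f\in(u_1,\dots,u_k)$ is equivalent to $f(u_1\cdots u_k)^{p-1}=0$. If this identity holds for all allowed tuples over $\FF$, it holds over $\KK$. Taking $u_i=I_i$ gives $\ga_k\subseteq\gb$.

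Finally, let $k=r\ge2$. The element
\[
\pi\,(v_1v_2)^{p-2}(v_3\cdots v_r)^{p-1}(v_2w_2-v_1w_1)
\]
has degree $d$. It vanishes under each substitution $w_i=\sum s_{ij}v_j$ with $(s_{ij})$ symmetric. These substitutions describe a dense set of regular subspaces modulo $C$, so $\ga_r\ne\gm^{d+1}$. \qed

\subsubsection{}\label{diff}
\begin{stmt}{Lemma}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item Let $t\in\Hom(G,\FF_p)$, $f\in\gm$ and $b,c\in\cO_\KK$. If $t(f)$ is a unit and $t(jf^{j-1}b+f^jc)\in J$ for $j=i,i+1,i+2$, then $f^ib\in J$.
\item Let $X\in W$ and $l\le N(p-1)$. If $f^iX(f)\in\gm^l$ for general $f\in\gm$, then $X\in\gm^{l-i}W$.
\end{enumerate}
\end{stmt}
\pf (1) Multiply the $j$-th relation by $f^{i+2-j}$. The result is a quadratic polynomial in $j$ with leading coefficient $f^it(f)b$. Take the second difference.

(2) The hypothesis holds for all $f\in\gm$. Linearising it and multiplying by $f$ gives $f^{i+1}X(g)\in\gm^{l+1}$ for $f,g\in\gm$. The $f^{i+1}$ span $\gm^{i+1}$, since $i+1<p$. By \ref{order}, $X(g)\in\gm^{l-i}$. \qed

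\subsection{A criterion in types $W$ and $S$}

\subsubsection{}\label{int}
In case (S1), let $\int f$ be the coefficient of $x^{(\tau)}\omega_S$ in $f\omega$. It vanishes if and only if $f\omega$ is exact. The pairings $\int fg$ on $\cO$ and $\int\theta(D)$ on $\Omega^1\times W$ are non-degenerate and $L$-invariant. Integration by parts shows that $L$ and $Z^1$ are the annihilators of each other.

\subsubsection{}\label{crit}
In case (W), let $Z$ be the space of maps $\zeta\colon L\to\cO/\FF$ of the form $\zeta(D)=c\div D+\theta(D)$, with $c\in\FF$ and $\theta\in Z^1$. In cases (S1) and (S2) the divergence agrees on $L$ with a closed form, and we take $c=0$. In all cases $\rho(X)=\dim Z(X)$. The kernel of $\zeta$ is a subalgebra, because $\zeta[D,D']=D\zeta(D')-D'\zeta(D)$.

Non-zero parameters give a non-zero map. In case (W) this follows from $\zeta(fD)=f\zeta(D)+cD(f)$. In the other cases, $\theta(L)\subseteq\FF$ means that $L$ annihilates $\theta$. The isotropy algebra $\mathfrak{sl}_m$ forces $\theta(0)=0$, and transitivity then gives $\theta=0$.

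All $\zeta$ take values in a space $\cR$, namely $\cR=(\ker\int)/\FF$ in case (S1) with $\omega$ exact, and $\cR=\cO/\FF$ otherwise. Put $\nu=\dim Z-\dim\cR$. Thus $\nu=m+1$ in case (W) and in case (S1) with $\omega$ exact, and $\nu=m$ otherwise.

\begin{stmt}{Proposition}
If $\rho(X)<\nu$, then $X$ is isolated. If $\rho(X)\ge\nu$, there is a dense open set $\cU\subseteq L$ such that, for $y\in\cU(\KK)$, no surjective $\zeta\colon L_\KK\to\cR_\KK$ in $Z_\KK$ kills both $X$ and $y$.
\end{stmt}
\pf For each $y$, the $\zeta$ killing $y$ form a space of dimension at least $\nu$. If $\rho(X)<\nu$, a non-zero one also kills $X$. If $\rho(X)\ge\nu$, consider the pairs $(\FF\zeta,y)$ with $\zeta$ surjective and $\zeta(X)=\zeta(y)=0$. They form a variety of dimension at most
\[
(\dim Z-\rho(X)-1)+(\dim L-\dim\cR)<\dim L .
\]
Let $\cU$ be the complement of the closure of its projection to $L$. \qed

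\section{Isolated elements in the non-classical algebras}\label{s2}

\subsection{Lie algebras of type $S$}
Here we are in case (S1), and $\g=L$.

\subsubsection{}\label{modelS}
\begin{stmt}{Lemma}
We have $k=1$, and $dI(0)\ne0$ for $I=I_1$.
\end{stmt}
\pf Suppose $f,g\in\gm_A$ and $(df\wedge dg)(0)\ne0$. Complete $df,dg$ to a basis of $\Omega^1_\KK$ by closed forms $\eta_3,\dots,\eta_m$ of weight $0$. Define $D\in L_0$ by $\iota_D\omega=d(fg)\wedge\eta_3\wedge\dots\wedge\eta_m$. Then $D(0)=0$ and $D(f)$ is a unit multiple of $f$, contrary to \ref{generic}(3). So the coefficients of $dA\wedge dA$ generate an invariant proper ideal, and $dA\wedge dA=0$.

For $f,g\in A$ the form $g\,df$ is now closed, so $\int gY(f)=0$. The pairing is non-degenerate on $A$, so $Y(A)=0$. By \ref{full}, the $dI_i(0)$ are independent, whence $k\le1$. If $A=\KK$, then $\int1\ne0$ and $\int\theta_\alpha(Y)=0$ force $\theta_\alpha(Y)=0$ for all $\alpha$. This gives $Y=0$, which is absurd. \qed

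\subsubsection{}
Choose $\alpha_1,\dots,\alpha_{m-1}\in G$ such that $dI,\theta_{\alpha_1},\dots,\theta_{\alpha_{m-1}}$ is a basis of $\Omega^1_\KK$. The dual basis $\d,v_1,\dots,v_{m-1}$ of $W_\KK$ consists of commuting derivations of weight $0$. Let $V=\sum\KK v_i$, and identify $V^*$ with $\sum\KK\theta_{\alpha_i}$. The closed $1$-forms of weight $0$ make up $A\,dI\oplus V^*$. In particular $\alpha(v):=\theta_\alpha(v)$ is a scalar for $v\in V$. We extend $\alpha$ to an $A$-linear form on $A\otimes V$.

We have $\omega=u\,dI\wedge\theta_{\alpha_1}\wedge\dots\wedge\theta_{\alpha_{m-1}}$ for some unit $u\in A$. Write $a'=\d(a)$ and $\dot a=u^{-1}a'$, both on $A$ and on $A\otimes V$. By \ref{int},
\[
L_0=\Big\{y=\sum_{j<p}I^jy_j\in A\otimes V\ \Big|\ \int y=0\Big\}.
\]
Since $\int I^{p-1}\ne0$, the coefficients $y_0,\dots,y_{p-2}$ are arbitrary. Since $Y\in L_0$, the map $G\to V^*$ is injective.

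For $y\in L_0$ put $w=y'$. We call $y$ \emph{good} if $\alpha(y_0)\alpha(y_1)\ne0$ for all $\alpha\ne0$, and $\ddot\kappa\ne0$ for $\kappa=w/\alpha_1(w)$. These are open conditions. They can be met by taking $y_2=0$ and $y_3\notin\KK y_1$, which is possible because $m\ge3$ and $p\ge5$.

\subsubsection{}\label{subS}
\begin{stmt}{Proposition}
Let $M\subsetneq L_\KK$ be a subalgebra containing a good element $y$. Then $M=\bigoplus M_\alpha$. If $\Gamma=\{\alpha\mid M_\alpha(I)\not\subseteq J\}$ generates $G$, then some surjective $\zeta\in Z_\KK$ kills $M$.
\end{stmt}
\pf \emph{Step 1.} For $D\in W_\alpha$ we have $[y,D]=\alpha(y)D-D(I)w$. The map $D\mapsto D(I)w$ is $A$-linear with square zero. So $\ad y$ has the single eigenvalue $\alpha(y_0)$ on $W_\alpha$, and $M$ is graded. For $\alpha\ne0$, the element $\alpha(y)$ generates $A$. Applying polynomials in $\ad y$, we obtain
\[
a*D:=aD-\frac{a'}{\alpha(w)}D(I)\,w\in M_\alpha\qquad(a\in A,\ D\in M_\alpha).
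\]
For $D'\in M_\beta$ we have
\[
[I*D,D'](I)\equiv-\frac{(\alpha+\beta)(w)}{\alpha(w)}D(I)D'(I)\pmod J .
\]
Hence $\Gamma\cup\{0\}$ is a subgroup, and it equals $G$. For each $\alpha\ne0$ we can therefore choose $z^\alpha\d_\alpha\in M$ with $\d_\alpha=\d+g_\alpha$ and $g_\alpha\in A\otimes V$.

Let $\cN_\alpha=\{g\in A\otimes V\mid z^\alpha g\in M\}$. This is an $A$-module. It lies in $\ker\alpha$, because $z^\alpha g$ has divergence $z^\alpha\alpha(g)$ with respect to $\omega$. Put $\cV_\alpha=Aw\oplus\cN_\alpha$. Subtracting elements $a*(z^\alpha\d_\alpha)$, and using $L_\KK\cap z^\alpha Aw=0$, we see that
\begin{equation}\label{Ma}
M_\alpha=L_\KK\cap z^\alpha(A\d_\alpha+\cV_\alpha).
\end{equation}

\emph{Step 2.} Let $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ be non-zero, and let $g\in\cN_\alpha$. Then
\begin{align*}
[z^\alpha g,z^\beta\d_\beta]&\in z^\gamma\big(\beta(g)\d_\beta-g'+Ag\big),\\
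[z^\alpha g,I*(z^\beta\d_\beta)]&=I\,[z^\alpha g,z^\beta\d_\beta]+z^\gamma\,\frac{\alpha(w)g-\beta(g)w}{\beta(w)} .
\end{align*}
Both brackets lie in the $A$-module $z^\gamma(A\d_\gamma+\cV_\gamma)$. The second line gives $g\in\cV_\gamma$. So $\cV=\cV_\alpha$ is independent of $\alpha$, and $\cN_\alpha=\cV\cap\ker\alpha$. The first line then gives
\begin{equation}\label{rel}
\beta(g)(g_\beta-g_\gamma)\equiv g'\pmod{\cV}.
\end{equation}

\emph{Step 3: $\cV\ne Aw$.} Otherwise all $\cN_\alpha$ vanish. Put $z=z^{\alpha_1}$, so that $\d z=0$. For $F=az^j$ with $a\in A$ and $1\le j\le3$, let $D_F$ be the unique element of $M_{j\alpha_1}$ with $D_F(I)=ju^{-1}F$. As it has divergence zero, it acts on $A[z]$ as $\{F,\cdot\}$, where
\[
\{az^i,bz^j\}=(ia\dot b-j\dot ab)z^{i+j}.
\]
By uniqueness, $[D_F,D_{F'}]=D_{\{F,F'\}}$ whenever the exponents of $z$ add up to at most $3$.

Let $\phi(D)=\sum_l\theta_{\alpha_l}(D)\otimes v_l$. These forms are closed, so $\phi[D,D']=D\phi(D')-D'\phi(D)$. From $D_{az^j}=a*D_{z^j}$ we get $\phi(D_{az^j})=z^j(a\epsilon_j-\dot a\kappa)$ for some $\epsilon_j\in A\otimes V$. Substituting, we find
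\[
(ia\dot b-j\dot ab)(\epsilon_i+\epsilon_j-\epsilon_{i+j}-\dot\kappa)+ab\,(i\dot\epsilon_j-j\dot\epsilon_i)=0 .
\]
The choice $i=j=1$, $a=1$, $b=I$ gives $\dot\kappa=2\epsilon_1-\epsilon_2$. The choice $i=1$, $j=2$, $a=b=1$ gives $\dot\epsilon_2=2\dot\epsilon_1$. Thus $\ddot\kappa=0$, and $y$ is not good.

\emph{Step 4.} Taking $\beta=\alpha$ in \eqref{rel} shows that $\cN_\alpha$ is stable under $\d$. Since $A$ and $\d$ generate $\operatorname{End}A$, the module $\cN_\alpha$ is spanned over $A$ by elements of $V$. By Step 3 it contains some $0\ne v\in V$. Choose $\beta$ with $\beta(v)\ne0$. Then $\cV=Av\oplus\cN_\beta=A\otimes V'$ for a subspace $V'\subseteq V$ with $y_1\in V'$ and $\dim V'\ge2$.

Suppose that $\beta$ and $\gamma$ have independent restrictions to $V'$. Apply \eqref{rel} with $\alpha=\gamma-\beta$ and with $g\in V'$ such that $\alpha(g)=0\ne\beta(g)$. This gives $g_\beta\equiv g_\gamma\pmod\cV$. The non-zero weights have non-zero restrictions which span $V'^*$, so the congruence holds for all $\beta,\gamma\ne0$.

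Since $M$ is proper, \eqref{Ma} shows that $V'\ne V$. Take $0\ne\eta\in V^*$ vanishing on $V'$, and put $\theta=\eta-\eta(g_\beta)\,dI$. This closed form kills $M_\alpha$ for all $\alpha\ne0$. For $D\in M_0$ we get $0=\theta[D,z^\beta\d_\beta]=-z^\beta\theta(D)'$. Hence $\theta(M)\subseteq\KK$.

It remains to show that $\theta(L_\KK)=\ker\int$. By \ref{int}, $f$ is orthogonal to $\theta(L_\KK)$ if and only if $f\theta$ is closed, that is, $df=b\theta$ for some $b$. Evaluation on $w$ gives $w(f)=0$, so $f\in A$. Evaluation on $V$ then gives $b=0$. Thus $f$ is constant. \qed

\subsubsection{}\label{thmS}
\begin{stmt}{Theorem}
In case (S1), $X\in L$ is isolated if and only if $X\in\gm^dW$ or $\rho(X)<\nu$, where $d=(N-1)(p-1)$.
\end{stmt}
\pf Let $X\in\gm^dW$. Modulo $J$, the function $X(I)$ lies in the socle of $\KK[G]$, which is spanned by $\sum z^\alpha$. Its component of weight $0$ vanishes, so $X(I)\in J$. Thus $X$ and $Y$ preserve $J$, whereas $L$ does not. So $X$ is isolated. The case $\rho(X)<\nu$ is \ref{crit}.

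Now let $X\notin\gm^dW$ and $\rho(X)\ge\nu$. We claim that the weights $\alpha$ with $X_\alpha(I)\notin J$ generate $G$. Given this, choose a good $y\in L_0\cap\cU(\KK)$; such a $y$ exists because $Y\in L_0\cap\cU(\KK)$. Then $\langle X,y\rangle=L_\KK$ by \ref{crit} and \ref{subS}.

To prove the claim, put $D_{ij}(f)=(\omega_S/\omega)(\d_j(f)\d_i-\d_i(f)\d_j)\in L$. Choose $i\ne j$ with $\d_i(I)(0)\ne0$. Proposition \ref{ideal} applies to the form $D_{ij}(f)(g)(0)$, of rank $2$, and gives $J\cap\cO=\gm^{d+1}$.

If the claim fails, then $X$ lies in the subspace $\{D\in L\mid t(D(I))\in J\}$ for some non-zero $t\in\Hom(G,\FF_p)$. By \ref{notation}, this subspace is stable under the elements of $L$ vanishing at $0$. For general $f\in\gm$, the function $t(f)$ is a unit, and so is $\Delta(I)$ for some $\Delta=D_{ij}(f)$. For $l=1,2,3$, the derivation $f^l\Delta=D_{ij}(f^{l+1})/(l+1)$ lies in $L$ and vanishes at $0$. Moreover
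\[
[X,f^l\Delta](I)=lf^{l-1}X(f)\Delta(I)+f^l[X,\Delta](I).
\]
Lemma \ref{diff} gives $fX(f)\in J\cap\cO=\gm^{d+1}$, and then $X\in\gm^dW$. This is a contradiction. \qed

\smallskip
This proves Theorems A(1) and B(2).

\subsubsection{\bf Remark}
For $X\notin\gm^dW$, the claim shows that $A\,dI$ injects into $\cO_\KK/\KK$ under evaluation at $X$. So $\rho(X)\ge p$, and the rank condition is redundant for $m<p$. It is needed in general. The element $x_1^{(p-2)}x_2^{(p-1)}\cdots x_{m-1}^{(p-1)}\d_m$ of $S(m,\un)^{(1)}$ lies outside $\gm^dW$. Its coefficient generates an ideal of dimension $2p$, so it is isolated when $m\ge2p$.

\subsection{Lie algebras of types $H$ and $K$}
We keep the conventions of \ref{comm}. The centraliser of $Y$ in $P_\KK$ is $A$, so $p^k$ is the least dimension of a centraliser in $P$.

\subsubsection{}\label{modelH}
Define $\bar\alpha\in U^*$ by $\bar\alpha(I)=\{I,z^\alpha\}(0)$. By \eqref{jac} and \ref{comm}, an element $h\in A$ acts on $P_\alpha=Az^\alpha$ as multiplication by
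\[
\lambda_\alpha(h)=z^{-\alpha}\big(hE(z^\alpha)+\{h,z^\alpha\}\big)\in A .
\]
Let $\ell_\alpha=\ell_\alpha(h)\in U$ be the linear part of $\lambda_\alpha(h)$. All these objects are additive in $\alpha$.

\begin{stmt}{Lemma}
\begin{enumerate}
\item $U$ is regular, the $\bar\alpha$ span $U^*$, and $1\le k\le r$. In type $K$, and for $\omega=\omega_H$, we have $k=r$.
\item There is a symmetric bilinear form $Q_h$ on $U^*$ with $Q_h(\bar\alpha,\bar\beta)=\bar\beta(\ell_\alpha)$. For $h\in\gm_A^2$ it is the Hessian of $h$ at $0$.
\item If $\alpha\ne0$, then $\bar\alpha\ne0$.
\end{enumerate}
\end{stmt}
\pf (1) The space $U$ is isotropic by \ref{comm}. Suppose all $\bar\alpha$ vanish at $I\in\gm_A$. Then $D_{fY}(I)(0)=\{f,I\}(0)=0$ for all $f$. So $dI(0)=0$, and $I\in\gm_A^2$ by \ref{full}. This gives the first two assertions, and $k\le r$.

In the graded cases, $D_P+\sum_{i}\sum_{j\ge1}\FF\d_i^{p^j}$ is a restricted Lie algebra \cite[Section 7.2]{St}, in which $D_P$ has codimension $N-m$. So $T\cap D_{P_\KK}$ has dimension at least $m-k$. It lies in $D_{AY}$, and evaluation at $0$ embeds it in the span of $E(0)$ and the $\{I_i,\cdot\}(0)$. Hence $m-k\le k+1$, and $k=r$.

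For any Hamiltonian form of the first kind, the constant functions are central in $P$ and not proportional to $Y$, so $k\ge1$. For the second kind, write $\omega=Y\omega_0$ with $\omega_0\in\Omega^2_\KK$ of weight $0$. If $A=\KK$, then $\omega_0$ is a $\KK$-linear combination of the $\theta_\alpha\wedge\theta_\beta$, hence closed. Then $dY\wedge\omega_0=0$. As $m\ge4$, this forces $dY=0$, which is absurd.

(2) The map $\ad h$ is a derivation of the bracket \eqref{jac}. Applying it to $[z^\alpha,z^\beta]$ gives $z^\alpha\{\lambda_\alpha,z^\beta\}=z^\beta\{\lambda_\beta,z^\alpha\}$. So $\bar\beta(\ell_\alpha)=\bar\alpha(\ell_\beta)$, and $Q_h$ is well defined. The last statement follows from the formula for $\lambda_\alpha$.

(3) Suppose $\bar\alpha=0$. Then $\ell_\alpha(h)=0$ for all $h$, by (2). Also $\{A,\cO_\alpha\}$ generates an invariant proper ideal, so it is zero. Hence $\lambda_\alpha(I_1)=I_1z^{-\alpha}E(z^\alpha)$. If $\alpha\ne0$, then $E(z^\alpha)$ is a unit and $\ell_\alpha(I_1)\ne0$, a contradiction. \qed

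\smallskip
Up to scalars, the $D_a$ with $a\in\gm^2P$ induce all the $\Delta_{v,w}$. So \ref{ideal} applies, and $J\cap\cO=\ga_k$.

\subsubsection{}\label{subH}
\begin{stmt}{Proposition}
There is $h\in A\cap[P_\KK,P_\KK]$ with the following property. If $a\in P_\KK$ and the weights $\alpha$ with $a_\alpha\notin J$ generate $G$, then $\langle a,h\rangle\supseteq P_\alpha$ for all $\alpha\ne0$.
\end{stmt}
\pf Let $\d_\alpha$ be the derivative along $\bar\alpha$ in $\gr A$. Up to terms of higher order in $I_1,\dots,I_k$, formula \eqref{jac} reads
\begin{equation}\label{grbr}
[fz^\alpha,gz^\beta]=(g\,\d_\beta f-f\,\d_\alpha g)\,z^{\alpha+\beta}\qquad(f,g\in A\text{ homogeneous}).
\end{equation}
Taking $g=1$, $\beta=-\alpha$ and $\deg f\le3$, we see that $A\cap[P_\KK,P_\KK]$ maps onto $A/\gm_A^3$. We choose $h$ in this subspace so that the scalars $\lambda_\alpha(h)(0)$ are distinct, $Q=Q_h$ is non-degenerate, and $Q(\bar\alpha,\bar\beta)\ne0$ for all $\alpha,\beta\ne0$. These are open conditions on $h$ modulo $\gm_A^3$. The first holds for $h=1$, and the others hold for a general quadratic $h$, by \ref{modelH}.

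The subalgebra $M=\langle a,h\rangle$ is then graded. Let $R_\alpha\subseteq\gr A$ be the span of the lowest terms of the elements of $z^{-\alpha}M_\alpha$. These spaces are closed under \eqref{grbr}, and $\ell_\alpha R_\alpha\subseteq R_\alpha$.

Suppose $\alpha,\beta\ne0$ and $1\in R_\alpha\cap R_\beta$. Taking $f=\ell_\alpha$ and $g=1$ gives $1\in R_{\alpha+\beta}$. By the hypothesis on $a$, we get $1\in R_\alpha$ for all $\alpha\ne0$.

Now let $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ be non-zero. Taking $f=\ell_\alpha$ and $g=\ell_\beta$ gives $\ell_\gamma-2\ell_\alpha\in R_\gamma$. The $\ell_\alpha$ span $U$, so $U\subseteq R_\gamma$.

Assume that all $R_\gamma$ with $\gamma\ne0$ contain the whole component of degree $j\ge1$, and let $f_0$ have degree $j$. Taking $f=\ell_\alpha f_0\in R_\alpha$ and $g=\ell_\gamma\in R_\beta$ gives
\[
\ell_\gamma\,\d_\beta f-Q(\bar\alpha,\bar\gamma)\,\ell_\alpha f_0\in R_\gamma .
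\]
The first term lies in $\ell_\gamma R_\gamma$, as does $\ell_\gamma f_0$. Hence $Uf_0\subseteq R_\gamma$. By induction $R_\gamma=\gr A$, that is, $M_\gamma=P_\gamma$. \qed

\subsubsection{}\label{thmH}
\begin{stmt}{Theorem}
In cases (H) and (K), we have $\cI(L)=L\cap D_{\ga_kP}$.
\end{stmt}
\pf Let $X=D_a\in L$ with $a\in\ga_kP$. Then $X$ and $D_Y$ preserve $J$ by \ref{comm}, whereas $L$ does not. The $y\in P$ for which the derived algebra of $\langle X,D_y\rangle$ equals $L$ form an open set. It misses the generic element, so it is empty, and $X$ is isolated.

Conversely, let $X=D_a$ be isolated. For a Hamiltonian form of the first kind we may subtract a constant and assume $a\in\gm$. By \ref{subH}, there is a non-zero $t\in\Hom(G,\FF_p)$ such that $a$ lies in $\{c\in P\mid t(c/Y)\in J\}$. By \ref{notation}, this subspace is stable under $\ad(\gm^2P)$. Let $b\in P$ be a generator and $f\in\gm$ be general. Apply \ref{diff} to
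\[
[a,f^jb]=jf^{j-1}X(f)\,b+f^j[a,b]\qquad(j=2,3,4).
\]
We obtain $f^2X(f)\in J\cap\cO\subseteq\gm^d$, and then $X\in\gm^{d-2}W$.

It follows that $a\in\gm P$ in the other cases too. In type $K$ this is because $X(x_m)(0)=2a(0)$. For a form of the second kind, write $a=uf$ and choose $i$ with $c_i\ne0$. Then $u^{-1}\d_i(a)\in\gm^{d-2}$ contains the monomial $x_i^{(\tau_i)}$ with coefficient $c_if(0)$. This monomial has order $n_i(p-1)<d-2$, since $N-k\ge N-r\ge n_i+1$. So $f(0)=0$.

Write $a/Y\equiv\sum a_\alpha z^\alpha\pmod J$ with $a_\alpha\in\KK$. Then
\[
X(I_i)\equiv-\sum_\alpha\bar\alpha(I_i)\,a_\alpha z^\alpha\pmod J .
\]
The right-hand side lies in $\KK[\ker t]$. Non-zero elements of this subalgebra have order at most $d-(p-1)<d-2$ in $\KK[G]$. So the sum vanishes, and \ref{modelH}(3) gives $a_\alpha=0$ for $\alpha\ne0$. Finally $a_0=0$, because $a\in\gm P$. Hence $a\in(J\cap\cO)P=\ga_kP$. \qed

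\smallskip
Together with \ref{ideal} and \ref{modelH}, this proves Theorem B(4) and the rest of Theorem A.

\subsection{Type $W$ and volume forms of the second kind}
Here we are in case (W) or (S2), and $\g=L$.

\subsubsection{}
\begin{stmt}{Lemma}
We have $A=\KK$.
\end{stmt}
\pf It suffices to find an element of $L$ whose nilspace on $\cO$ is $\FF$. Let
\[
D=\sum_{i=1}^m x_1^{(\tau_1)}\cdots x_{i-1}^{(\tau_{i-1})}\d_i
\]
in case (W). In case (S2), subtract $x_1^{(\tau_1)}x_2\d_2$ from this sum; then $D\in L$. Number the monomial $x^{(a)}$ by $a_1+a_2p^{n_1}+a_3p^{n_1+n_2}+\cdots$. Then $D$ maps each non-constant monomial to its predecessor plus a multiple of a later monomial. So $\ker D=\FF$, $1\in D(\cO)$ and $x^{(\tau)}\notin D(\cO)$.

Put $g=1+x^{(\tau)}$. The derivation $g^{-1}D$ has kernel $\FF$, and its image does not contain $1$. So its nilspace is $\FF$, which settles (W). In case (S2), $g^{-1}D$ annihilates $g\omega$. This form is the image of $\omega$ under the admissible automorphism $x_1\mapsto x_1+x_2^{(\tau_2)}\cdots x_m^{(\tau_m)}$. Hence a conjugate of $g^{-1}D$ lies in $L$. \qed

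\subsubsection{}\label{modelW}
Let $V$ be the weight space $W_0$. It has dimension $m$, and $V^*$ is spanned by the closed forms $\theta_\alpha$. We identify $\alpha$ with $\theta_\alpha$. Then
\[
[z^\alpha s,z^\beta v]=z^{\alpha+\beta}\big(\beta(s)v-\alpha(v)s\big)\qquad(s,v\in V).
\]
Let $\omega_T$ be a generator of $\bigwedge^mV^*$. The associated divergence $\div_T$ sends $z^\beta v$ to $\beta(v)z^\beta$, and differs from $\div$ by a closed form.

In case (S2), let $\vartheta$ be the logarithmic differential of $\omega/\omega_T$. The element $Y\in V$ annihilates both forms, so $\vartheta(Y)=0$ and $\vartheta\in V^*$. We have $L_\beta=z^\beta\ker(\beta+\vartheta)$, and $\vartheta\notin G$ because $\omega$ is of the second kind. For $0\ne\gamma\in G$ we have $\gamma(Y)\ne0$, so $\gamma$ and $\vartheta$ are linearly independent. Call a pair $(\beta,\gamma)$ \emph{exceptional} if we are in case (S2) and $\beta+\vartheta\in\KK\gamma$. Pairs with $\beta\in\FF_p\gamma$ are not exceptional.

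\begin{stmt}{Lemma}
Let $0\ne X=\sum z^\beta X_\beta\in L$, with $X_\beta\in V$. If $\beta,\gamma\ne0$ and $(\beta,\gamma)$ is not exceptional, then $\gamma(X_\beta)\ne0$.
\end{stmt}
\pf Each $\hat D$ multiplies $z^\gamma$ by a scalar, and therefore kills $\theta_\gamma$. It also preserves weight spaces. So $\{X\in L\mid\gamma(X_\beta)=0\}$ is an ideal of $L$. It is proper by hypothesis. \qed

\subsubsection{}\label{subW}
\begin{stmt}{Proposition}
If $0\ne X\in L$ and $M=\langle X,Y\rangle\ne L_\KK$, then some surjective $\zeta\in Z_\KK$ kills $M$.
\end{stmt}
\pf Write $M=\bigoplus z^\beta R_\beta$ with $R_\beta\subseteq V$. On $V\oplus\KK$, define linear forms $\phi_\beta(v,c)=\beta(v)-c$. They span the dual space, and depend affinely on $\beta$. For $v\in R_\beta$ put $\tilde v=(v,\beta(v))$; these vectors form a subspace $\tilde R_\beta\subseteq\ker\phi_\beta$. Let
\[
F=\sum_{\beta\ne0}\tilde R_\beta,\qquad
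\cB=\Big\{b\in\textstyle\bigwedge^2(V\oplus\KK)\ \Big|\ \iota_{\phi_\beta}b\in\tilde R_\beta\text{ for all }\beta\ne0\Big\}.
\]
We shall use that a non-zero affine map on $G$ has at most $|G|/p$ zeros.

\emph{Step 1: $\tilde R_\gamma\wedge\tilde R_{-\gamma}\subseteq\cB$ for $\gamma\ne0$.} Let $s\in R_\gamma$ and $s'\in R_{-\gamma}$. By \ref{modelW} and linearity, we may assume $\gamma(s)\gamma(s')\ne0$. We must show that
\[
\sigma_\beta=(\beta-\gamma)(s)\,s'-(\beta+\gamma)(s')\,s
\]
lies in $R_\beta$ for $\beta\ne0$. For $v\in R_\beta$ we have
\[
[z^{-\gamma}s',[z^\gamma s,z^\beta v]]=z^\beta\big((\beta+\gamma)(s')\beta(s)\,v+\gamma(v)\,\sigma_\beta\big).
\]
By \ref{modelW}, this settles the non-exceptional pairs.

Suppose now that $\beta+\vartheta=c\gamma$. The vectors $s,s'$ are independent, since $\vartheta(s)=-\gamma(s)$ and $\vartheta(s')=\gamma(s')$. With $b=s\wedge s'$ we have $\sigma_\alpha=\iota_{\alpha+\vartheta}b$ for all $\alpha$, and the Pl\"ucker relation gives
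\[
[z^\alpha\sigma_\alpha,z^{\beta-\alpha}\sigma_{\beta-\alpha}]=b(\alpha+\vartheta,\beta+2\vartheta)\,z^\beta\sigma_\beta .
\]
The form $\beta+2\vartheta$ takes the values $(c-1)\gamma(s)$ on $s$ and $(c+1)\gamma(s')$ on $s'$, which are not both zero. So the coefficient is a non-zero affine function of $\alpha$. Choose $\alpha\in G$ outside its zero set, outside $\KK\gamma$, and outside $\beta+\KK\gamma$; this is possible as $p>3$. Both factors of the bracket then lie in $M$, and $\sigma_\beta\in R_\beta$.

\emph{Step 2: $\bigwedge^2F\subseteq\cB$.} In Step 1, $\phi_\gamma(\tilde s)=0\ne\phi_\gamma(\tilde s')$, so $\tilde s\wedge\tilde s'\ne0$. We may thus choose a maximal subspace $F'\subseteq F$ with $\dim F'\ge2$ and $\bigwedge^2F'\subseteq\cB$. Note that
\begin{equation}\label{hyp}
F'\cap\ker\phi_\beta\subseteq\tilde R_\beta\qquad\text{if }\beta\ne0\text{ and }\phi_\beta(F')\ne0 .
\end{equation}
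Suppose that $\xi\in\tilde R_\delta\setminus F'$ for some $\delta\ne0$. Take $\xi'\in\tilde R_{-\delta}$ with $\phi_\delta(\xi')\ne0$. The affine map $\beta\mapsto\iota_{\phi_\beta}(\xi\wedge\xi')$ is non-zero modulo $F'$ at $\beta=\delta$. By Step 1, $\tilde R_\beta\subseteq F'$ for at most $|G|/p$ non-zero weights $\beta$. Changing $\delta$ and $\xi$, we may therefore assume $\phi_{-\delta}(F')\ne0$.

By \eqref{hyp} and Step 1, $\xi\wedge\pi\in\cB$ for some $0\ne\pi\in F'$. Choose $\beta\ne0$ with $\phi_\beta(\pi)\phi_{-\beta}(\pi)\ne0$. Then $\tilde R_\beta$ meets $\xi+\KK\pi$, and $\tilde R_{-\beta}$ contains a complement of $\KK\pi$ in $F'$. Step 1 now gives $\xi\wedge F'\subseteq\cB$, contrary to maximality. So $F'=F$.

\emph{Step 3.} In case (W), let $F_L=V\oplus\KK$. In case (S2), let $F_L=\{(v,-\vartheta(v))\}$. Then $F\subseteq F_L$, and no $\phi_\beta$ vanishes on $F_L$. If $F=F_L$, then \eqref{hyp} gives $M=L_\KK$. So there is $(\theta,c)\ne0$ in $V^*\oplus\KK$, with $c=0$ in case (S2), such that $(\theta+c\beta)(R_\beta)=0$ for all $\beta\ne0$. The map $\zeta=c\div_T+\theta$ takes constant values on $M$.

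If $\zeta$ is not surjective, it kills some $L_\gamma$ with $\gamma\ne0$. Then $\theta=-c\gamma$ in case (W), and $\theta\in\KK(\gamma+\vartheta)$ in case (S2). In either case $\gamma(R_{2\gamma})=0$, contrary to \ref{modelW}. \qed

\subsubsection{}
\begin{stmt}{Theorem}
In cases (W) and (S2), $X\in L$ is isolated if and only if $\rho(X)<\nu$.
\end{stmt}
\pf Combine \ref{crit} and \ref{subW}, noting that $Y\in\cU(\KK)$. \qed

\smallskip
This proves Theorem B(1) and B(3).

\subsection{Melikian algebras}

\subsubsection{}
Let $p=5$ and $m=2$. The Melikian algebra is $L=W\oplus\cO\oplus\widetilde W$, where $W$ is a subalgebra and \cite[Section 4.3]{St}
\begin{gather*}
[D,\tilde E]=\widetilde{[D,E]}+2\div(D)\tilde E,\qquad [D,f]=D(f)-2\div(D)f,\\
[\tilde D,\tilde E]=\omega_S(D,E),\qquad [f,\tilde E]=fE,\qquad
[f,g]=2\big(fD_H(g)-gD_H(f)\big)^{\sim}.
\end{gather*}
Take $\g=W$ and use \ref{modelW}. Normalise $\omega_T=u\,\omega_S$ so that $u(0)=1$, whence $u^5=1$. Let $\varepsilon$ be the element $u^{-2}$ of the middle summand, and from now on write $\tilde E$ for $(u^2E)^\sim$. The formulas above keep their shape, with $f\varepsilon$, $\omega_T$ and $\div_T$ in place of $f$, $\omega_S$ and $\div$, and with $D_H$ taken relative to $\omega_T$. We have $L_\alpha=z^\alpha(V\oplus\KK\varepsilon\oplus\tilde V)$.

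\subsubsection{}
\begin{stmt}{Theorem}
A Melikian algebra has no non-zero isolated element.
\end{stmt}
\pf Let $0\ne X=\sum z^\alpha(v_\alpha+b_\alpha\varepsilon+\tilde w_\alpha)\in L$, and fix $\alpha\ne0$. We claim that $v_\alpha$, $b_\alpha$ and $\alpha(w_\alpha)$ are not all zero. As in \ref{modelW}, the vanishing of each of them defines a $W$-submodule of the corresponding summand of $L$. The first submodule is zero because $W$ is simple. For the other two, use
\begin{align*}
[z^\gamma s,z^\beta\varepsilon]&=(\beta-2\gamma)(s)\,z^{\beta+\gamma}\varepsilon,\\
[z^\gamma s,z^\beta\tilde v]&=z^{\beta+\gamma}\big((\beta+2\gamma)(s)\tilde v-\gamma(v)\tilde s\big).
\end{align*}
As $s$ varies, these fill the weight space of the summand, unless $\beta=2\gamma$ in the first case or $\gamma(v)(\beta+\gamma)(v)=0$ in the second. Two such steps lead from any non-zero weight vector to the whole space of weight $\alpha$. So these submodules are zero too, which proves the claim.

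Let $0\ne a\in\KK$ and $s\in V$ with $\sigma=\alpha(s)\ne0$. Define $\delta\in V$ by $\omega_T(\cdot,\delta)=\alpha$. Omitting the factor $z^\alpha$, the operator $\ad(\tilde s+a\varepsilon)$ acts on $L_\alpha$ by
\[
\tilde s\mapsto as,\quad s\mapsto-\sigma\tilde s+2a\sigma\varepsilon,\quad
\varepsilon\mapsto-s+2a\tilde\delta,\quad\tilde\delta\mapsto\sigma\varepsilon+a\delta,\quad\delta\mapsto\sigma\tilde\delta .
\]
Its characteristic polynomial is $\lambda^5-5a^2\sigma^2\lambda=\lambda^5$, and its rank is $4$. So it is a single nilpotent Jordan block. Its image is the kernel of
\[
\psi_\alpha(v+b\varepsilon+\tilde w)=-\omega_T(s,v)+ab+2a^2\alpha(w)/\alpha(s).
\]
By the claim, for general $(s,a)$ no component of $X$ of weight $\alpha\ne0$ lies in $\ker\psi_\alpha$. Each such component is then a cyclic vector of $L_\alpha$.

The operator $\ad(\tilde s+a\varepsilon)$ is also nilpotent on $L_0$. So $y=Y+\tilde s+a\varepsilon$ has the single eigenvalue $\alpha(Y)$ on $L_\alpha$, and these eigenvalues are distinct. Hence $\langle X,y\rangle$ contains all $L_\alpha$ with $\alpha\ne0$, and equals $L_\KK$. This completes the proof of Theorem B. \qed

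\end{document}
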